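\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, amsfonts}

\newcommand{\df}{\ensuremath{\partial}}
\newcommand{\alg}{\ensuremath{\mathcal{A}}}
\newcommand{\rr}{\ensuremath{\mathbb{R}}}
\newcommand{\zz}{\ensuremath{\mathbb{Z}}}
\newcommand{\ff}{\ensuremath{\mathbb{F}}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ind}{ind}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}

\begin{document}

\title{Rulings and Lagrangian Fillings of Legendrian Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A Legendrian link with no Reeb chords of negative degree is shown to
  bound an embedded exact Lagrangian surface if and only if its contact
  homology DGA has an augmentation, or equivalently its front has a
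  normal ruling.  For these links, fillability can be read off from the
  Kauffman polynomial.  The proof turns a graded ruling of an arbitrary
  link into an explicit immersed filling whose negative double points
  correspond to the Reeb chords of negative odd degree.  An upper bound
  for the slice genus and a geometric criterion for the existence of
  representations of the DGA follow.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Which Legendrian links in the standard contact $\rr^3$ bound embedded
exact Lagrangian surfaces?\footnote{Definitions are collected in
  Section~\ref{sec:background}.}  The basic obstruction comes from a
chain of implications.  A filling induces an augmentation of the
contact homology DGA \cite{ehk}.  An augmentation exists exactly when
the front has a normal ruling \cite{fuchs, fuchs-ishk, sabloff}, and a
ruling exists exactly when the Kauffman bound on the
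Thurston-Bennequin number is sharp \cite{rutherford}.

The first implication cannot be reversed in general.  The figure eight
knot with $tb=-3$ has a graded ruling, whereas a knot with an oriented
filling of genus $g$ has $tb = 2g-1$ \cite{chantraine}.  Hayden and
Sabloff conjectured that a knot type has a representative with an
oriented filling if and only if it is quasipositive and its HOMFLY
bound is sharp \cite{hayden-sabloff}.  Their proof that positive knots
are fillable establishes the following partial converse:

\begin{thm}[Hayden--Sabloff \cite{hayden-sabloff}]
  If a front has an oriented normal ruling that switches at every
  crossing, then the link has an embedded exact filling.
\end{thm}

Fillings have since been found for other families given by diagrams of
a special shape, including certain almost positive links
\cite{tagami}, $4$-plats \cite{lipman-sabloff}, closures of $3$-braids
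\cite{hughes-ma}, and $(-1)$-closures of positive braids
\cite{casals-ng, cggs}.  Mark and Tosun showed that a Legendrian knot
with $tb=-1$ and quasipositive transverse push-off bounds a Lagrangian
disk \cite{mark-tosun}.  For general links, Pan and Rutherford showed
that every graded augmentation to $\zz/2$ is induced by an
\emph{immersed} filling \cite{pan-rutherford}.

The main theorem of this paper passes from an augmentation to an
\emph{embedded} filling.  Its only hypothesis concerns the grading:

\begin{thm}
  \label{thm:main} Let $\Lambda$ be a graded Legendrian link with no
  Reeb chords of negative degree.  The following are equivalent:
  \begin{enumerate}
  \item The DGA of $\Lambda$ has an ungraded augmentation to $\zz/2$.
  \item The front of $\Lambda$ has a normal ruling.
  \item The Kauffman bound is sharp for $\Lambda$.
  \item The HOMFLY bound is sharp for $\Lambda$.
  \item $\Lambda$ has an embedded exact filling.
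  \item $\Lambda$ has an embedded exact filling that is oriented and
    has vanishing Maslov class.
  \end{enumerate}
\end{thm}

The theorem applies, for instance, to every front whose crossings have
non-negative degree, since the resolution of such a front has one
chord for each crossing and one chord of degree $1$ for each right
cusp \cite{ng}.  It also applies to the $(-1)$-closures of all
admissible positive braids \cite{casals-ng}.  Among the links that it
covers, fillability depends only on $tb$ and the oriented smooth link
type, and an augmentation forces the link to be quasipositive (by
\cite{boileau-orevkov}; see \cite{hayden-sabloff}).  In particular,
the Hayden-Sabloff conjecture holds for every knot type that has a
graded representative with maximal $tb$ and no chords of negative
degree, and for these knot types the assumption of quasipositivity is
redundant.  The conjecture is not settled here for other knot types.

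The geometric part of the proof needs no hypothesis on the chords:

\begin{thm}
  \label{thm:immersed} Let $\rho$ be a graded normal ruling of a
  graded Legendrian link $\Lambda$.  Then $\Lambda$ has an oriented
  immersed exact filling $L$ with vanishing Maslov class and $\chi(L)
  = \chi(\rho)$.  Each Reeb chord $c$ of negative degree contributes
  one double point to $L$, of sign $(-1)^{|c|}$.  All other double
  points of $L$ are positive.
\end{thm}

This gives a reversed slice-Bennequin inequality:

\begin{cor}
  \label{cor:genus} If a graded Legendrian knot $\Lambda$ has a graded
  augmentation and $N$ Reeb chords of negative odd degree, then
  \begin{equation*}
    tb(\Lambda) + 1 \leq 2 g_4(\Lambda) \leq tb(\Lambda) + 1 + 4N.
  \end{equation*}
\end{cor}

Representations of any dimension also acquire a geometric meaning.
Let $S(\Lambda, tw_n)$ be the satellite of $\Lambda$ whose pattern is
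the positive full twist on $n$ strands, and let $\alg(\Lambda,*)$ be
the DGA with a non-commuting base point generator, as in
\cite{ng-rutherford}.

\begin{cor}
  \label{cor:reps} Let $\Lambda$ be a graded Legendrian knot with no
  Reeb chords of negative degree.  Then $\alg(\Lambda,*)$ has an
  ungraded $n$-dimensional representation over $\zz/2$ if and only if
  $S(\Lambda, tw_n)$ has an embedded exact filling.
\end{cor}

The filling in Theorem~\ref{thm:immersed} is obtained by letting each
strand of the front fall at a speed equal to its Maslov potential, so
that every disk of the ruling shrinks and disappears in finite time.
The abstract surface is the one that K\'alm\'an associates to a ruling
\cite{kalman}.  The motion is a crude substitute for the curve
shortening flow of the Lagrangian projection, and it was suggested by
Joyce's conjectural picture of Lagrangian mean curvature flow
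\cite{joyce}.  To pass to Theorem~\ref{thm:main}, the positive double
points are counted, and the work of Henry and Rutherford
\cite{henry-rutherford} is used to find a ruling for which the count
is zero.

Section~\ref{sec:background} fixes conventions and states the results
that will be quoted.  Theorem~\ref{thm:immersed} is proved in
Section~\ref{sec:immersed} and Theorem~\ref{thm:main} in
Section~\ref{sec:embedded}.  The two corollaries are derived in
Section~\ref{sec:cors}.

\section{Background Notions}
\label{sec:background}

\subsection{Fronts and Reeb Chords}
\label{ssec:fronts}

The contact form on $\rr^3 = J^1(\rr)$ is $\alpha = dz - y\,dx$.  Away
from its cusps, the front of a Legendrian link is a union of graphs
$z=f(x)$, called \textbf{strands}.  A \textbf{graded} link is one
equipped with a \textbf{Maslov potential}: an integer-valued function
$\mu$ that is constant on strands and is one greater on the upper
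branch of each cusp than on the lower branch.  The link is oriented so
that strands of even potential run to the right.

A \textbf{Reeb chord} $c$ joins two points of the front that have the
same $x$ coordinate and the same slope.  Chords are always assumed to
be non-degenerate and fronts to be generic.  If the upper and lower
endpoints of $c$ lie on the strands $f_+$ and $f_-$, then the
\textbf{degree} of $c$ is
\begin{equation} \label{eqn:degree}
  |c| = \mu(f_+) - \mu(f_-) + \ind(f_+ - f_-) - 1,
\end{equation}
where $\ind$ is the Morse index at $c$; see \cite{ees}.  Let $r_i$ be
the number of chords of degree $i$.  Then $tb(\Lambda) = \sum_i (-1)^i
r_i$.

\subsection{Augmentations and Rulings}
\label{ssec:aug}

Suppose that $\Lambda$ has $\ell$ components.  Its \textbf{contact
  homology DGA} $(\alg, \df)$ is freely generated by the Reeb chords
over $\zz[t_1^{\pm 1}, \ldots, t_\ell^{\pm 1}]$, with $|t_i|=0$ and
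with $\df$ of degree $-1$ \cite{chv, henry-rutherford}.  An
\textbf{augmentation} is a ring map $\varepsilon$ from $\alg$ to a
field such that $\varepsilon \circ \df = 0$.  It is \textbf{graded} if
it vanishes on all chords of nonzero degree.  The graded augmentations
are the points of an affine variety $V$.  An augmentation to $\zz/2$
sends each $t_i$ to $1$, so it is the same thing as an augmentation of
Chekanov's original DGA.

A \textbf{ruling} $\rho$ decomposes the front into the boundaries of
disks.  Each disk $D$ lies between an upper path $f_D^+$ and a lower
path $f_D^-$, which are graphs over a common interval and meet only at
a left cusp and a right cusp.  Write
\begin{equation*}
  w_D = f_D^+ - f_D^- \quad \text{and} \quad
  m_D = \tfrac{1}{2}(f_D^+ + f_D^-)
\end{equation*}
for the \textbf{width} and the \textbf{midline} of $D$.  A crossing of
two strands $p$ and $q$ is a \textbf{switch} if the two paths through
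it are $\min(p,q)$ and $\max(p,q)$.  The ruling is \textbf{normal} if
the two disks at each switch are locally nested or disjoint.  It is
\textbf{graded} if $\mu(p) = \mu(q)$ at each switch, and
\textbf{oriented} if this holds modulo $2$.  In a graded ruling, $\mu$
is constant along each path and $\mu(f_D^+) = \mu(f_D^-)+1$.  Set
\begin{equation*}
  \chi(\rho) = \#\text{disks} - \#\text{switches}.
\end{equation*}

Three known results will be used.

\begin{thm}[\cite{fuchs, fuchs-ishk, sabloff, henry-rutherford,
    rutherford}]
  \label{thm:known} For a Legendrian link, the existence of an
  ungraded augmentation to $\zz/2$, the existence of a normal ruling,
  and the sharpness of the Kauffman bound are equivalent.  The HOMFLY
  bound is sharp if and only if there is an oriented normal ruling.
\end{thm}

\begin{thm}[Henry--Rutherford \cite{henry-rutherford}; see
  {\cite[equation (1)]{nrss}}]
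  \label{thm:count} Let $\chi_* = \sum_{i \geq 0} (-1)^i r_i +
  \sum_{i<0} (-1)^{i+1} r_i$.  For every prime power $q$,
  \begin{equation*}
    \# V(\ff_q) = q^{\chi_*/2} (q-1)^\ell \sum_\rho
    \bigl(q^{1/2} - q^{-1/2}\bigr)^{-\chi(\rho)},
  \end{equation*}
  where the sum runs over the graded normal rulings.
\end{thm}

A graded augmentation $\varepsilon$ to $\zz/2$ linearizes the
differential.  The result is a complex $(C_*, \df^\varepsilon)$ with
the chords as a basis; denote its homology by $H_*^\varepsilon$.

\begin{thm}[Duality \cite{sabloff-duality, ees}; see \cite{nrssz} for
  links]
  \label{thm:duality} For $k \geq 2$, the spaces $H_k^\varepsilon$ and
  $H_{-k}^\varepsilon$ have the same dimension.
\end{thm}

\subsection{Fillings}
\label{ssec:fillings}

An \textbf{immersed exact filling} of $\Lambda$ is a Lagrangian
immersion of a surface $L$ into $(\rr \times \rr^3, d(e^t\alpha))$
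that agrees with $[T,\infty) \times \Lambda$ outside a compact subset
of $L$, that has only transverse double points, and on which
$e^t\alpha$ has a primitive vanishing for large $t$.  An embedded
exact filling induces an ungraded augmentation to $\zz/2$, and a
Legendrian isotopy gives rise to an embedded exact cobordism that may
be stacked on top of any filling \cite{chantraine, ehk}.

If $L$ is oriented and has $d_+$ positive and $d_-$ negative double
points, then
\begin{equation} \label{eqn:tb}
  tb(\Lambda) = -\chi(L) + 2(d_+ - d_-).
\end{equation}
Indeed, extend $\partial_t$ from the end of $L$ to a generic vector
field on $L$, and push $L$ off itself along the image of this field
under a compatible complex structure that sends $\partial_t$ to
$\partial_z$.  The right side of (\ref{eqn:tb}) is the intersection
number of $L$ with the push-off.  The left side is the linking number
of their boundaries.

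Fillings will be described by their fronts, as in \cite{ehk,
  pan-rutherford}.  The map $(t,x,y,z) \mapsto (x,r,p_x,p_r) = (x,
e^t, e^t y, z)$ identifies the symplectization with $T^*(\rr \times
\rr_{>0})$.  Suppose that a Legendrian surface in $J^1(\rr \times
\rr_{>0})$ is compact apart from an end whose sheets are $r f(x)$,
where $f$ runs over the strands of $\Lambda$.  Its Lagrangian
projection is then an exact filling of $\Lambda$.  A double point
occurs where two sheets $F_1$ and $F_2$ have the same differential,
and it is transverse when $F_1-F_2$ has a non-degenerate critical
point there.  Orient a sheet of Maslov potential $\mu$ by $(-1)^\mu$
times the orientation of the base.  Since the coordinates
$(x,r,p_x,p_r)$ are negatively oriented for the symplectic form, the
sign of the double point is
\begin{equation} \label{eqn:sign}
  (-1)^{\mu(F_1) - \mu(F_2) + \ind(F_1-F_2) + 1}.
\end{equation}
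In particular, a saddle point of the difference of two sheets of equal
potential is a positive double point.

\section{From Ruling to Immersed Filling}
\label{sec:immersed}

This section proves Theorem~\ref{thm:immersed}.  Setting the strands
in motion produces a front over the $xs$ plane, where $s$ is time (see
Section~\ref{ssec:moving}).  This front has corners, which are rounded
in Section~\ref{ssec:smoothing}.  The heart of the proof is to show
that all double points of the resulting surface are positive (see
Section~\ref{ssec:double}).  The chords of negative degree enter only
at the last step, when a cylindrical end is attached (see
Section~\ref{ssec:collar}).

\subsection{Moving the Strands}
\label{ssec:moving}

After a small perturbation of $\Lambda$, which changes neither the
ruling nor the degrees of the chords, the following conditions hold:
\begin{enumerate}
\item[(G1)] The cusps, crossings, and Reeb chords have distinct $x$
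  coordinates.
\item[(G2)] Over the $x$ coordinate of a crossing or a chord, the
  disks of $\rho$ have distinct widths.
\item[(G3)] Wherever two disks $D$ and $E$ have the same width,
  $w_D' \neq w_E'$ and $m_D' \neq m_E'$.
\end{enumerate}
There are only finitely many points at which two widths agree.

Consider a switch of the strands $p$ and $q$ at $x=x_0$.  By (G2), one
of its two disks is \textbf{narrow} and the other is \textbf{wide}.
Normality leaves two possibilities.  Either $\min(p,q)$ is the upper
path of the narrow disk, or $\max(p,q)$ is its lower path.  Call the
switch a \textbf{peak} in the first case and a \textbf{valley} in the
second, and let $r$ be the strand that carries the other path of the
narrow disk.

Choose a smooth function $g: \Lambda \to [-1,1]$ that is supported
over small neighborhoods of the $x$ coordinates of the chords and
switches.  Near each of these $x$ coordinates, $g$ should be constant
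on each strand, and zero except in the following cases:
\begin{itemize}
\item If a chord joins two strands of equal potential, then $g=1$ on
  the strand with the smaller second derivative and $g=-1$ on the
  other.
\item At a peak, $g=-1$ on $p$ and $q$, and $g=1$ on $r$.  At a
  valley, these signs are reversed.
\end{itemize}
For a small $\eta>0$, define the \textbf{speed} $v = \mu + \eta g$.
Reversing the signs of $z$, $\mu$, and $g$ preserves the entire
set-up.  This \textbf{reflection} exchanges peaks with valleys and
upper paths with lower paths, and it will be used to halve the number
of cases.  The constants implicit in $O(\eta)$ will depend only on
$\Lambda$ and $g$.

Formula (\ref{eqn:degree}) and the choice of $g$ show that, for a
chord $c$ with upper strand $f_+$ and lower strand $f_-$,
\begin{equation} \label{eqn:speed}
  v(f_+) > v(f_-) \text{ if } |c| \geq 0, \qquad
  v(f_+) < v(f_-) \text{ if } |c| < 0.
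\end{equation}
By compactness and (G1), the following also holds once $\eta$ is
small:
\begin{enumerate}
\item[($*$)] If two strands of equal potential have slopes that differ
  by $O(\eta)$ at $x$, then $x$ is close to a chord joining them.  In
  particular, the speeds of the two strands at $x$ are different, and
  the second derivative of the faster one is smaller by an amount that
  does not tend to zero with $\eta$.
\end{enumerate}

Each strand $f$ now sweeps out a \textbf{sheet}
\begin{equation*}
  F(x,s) = f(x) - s\, v(x).
\end{equation*}
The sheets of $p$, $q$, and $r$ will be written $P$, $Q$, and $R$.
For a covector $p_x\,dx + p_s\,ds$, call $p_x$ its slope and $-p_s$
its speed.  The paths of a disk $D$ sweep out functions $F_D^\pm$,
which are continuous because $p$ and $q$ have the same speed near a
switch.  Let
\begin{equation*}
  W_D = F_D^+ - F_D^- \quad \text{and} \quad
  M_D = \tfrac{1}{2}(F_D^+ + F_D^-).
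\end{equation*}
Since $\partial_s W_D = -1 + O(\eta)$, the set $\{W_D = 0\}$ is a
graph $s = w_D(x) + O(\eta)$, called the \textbf{wall} of $D$.  The
sheets $F_D^\pm$ will be kept only up to the wall.

Over a switch, the wall of the narrow disk crosses the line $x=x_0$ at
a point called the \textbf{apex}.  The wall of the wide disk crosses
it later, at the \textbf{junction}.  Between these two points, the
wide disk retains a corner, called the \textbf{fold}.  For small
$\eta$, condition (G2) ensures that no other wall passes through an
apex or a junction, and that two walls meet only near the points
described in (G3).  Fix such an $\eta$.

Finally, fix $s_0>0$ so small that the parts of the walls with $s \leq
4s_0$ lie close to the cusps.  The surface will be built over $\{s
\geq s_0\}$.

\subsection{Smoothing}
\label{ssec:smoothing}

Choose a function $\varphi: [-1,\infty) \to [0,\infty)$, smooth on
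$(-1,\infty)$, that is a positive multiple of $(u+1)^{3/2}$ near
$u=-1$, equals $u/2$ for $u \geq 1$, and has $\varphi''>0$ on
$(-1,1)$.  Choose also a smooth function $\psi: \rr \to \rr$ that
equals $|\xi|/2$ for $|\xi| \geq 1$ and has $\psi''>0$ on $(-1,1)$.
Let $\delta$ be a positive number much smaller than $s_0$.  By
reflection, it is enough to describe the smoothing near peaks.

\begin{description}
\item[Folds] Beyond the apex, replace the sheet $\max(P,Q)$ of the
  wide disk by
  \begin{equation*}
    Y = \tfrac{1}{2}(P+Q) + \delta\, \psi(\xi), \qquad
    \xi = (P-Q)/\delta.
  \end{equation*}
  The functions $F^\pm$, $W$, and $M$ of the wide disk are changed
  accordingly.  The covector $dY$ lies on the segment $[dP,dQ]$, and
  \begin{equation} \label{eqn:hess-fold}
    \Hess Y = \delta^{-1} \psi''(\xi)\, d(P-Q)^2 + O(1)
  \end{equation}
  as $\delta \to 0$.  Near $x_0$, the covector $d(P-Q)$ is a nonzero
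  multiple of $dx$.

\item[Walls] Replace the two sheets of each disk by
  \begin{equation*}
    G^\pm = M \pm \delta\, \varphi(W/\delta),
  \end{equation*}
  defined where $W \geq -\delta$.  These functions agree with $F^\pm$
  where $W \geq \delta$, and they meet in a cusp edge along
  $W=-\delta$.  With $\lambda = \frac{1}{2} \pm \varphi'(W/\delta) \in
  [0,1]$,
  \begin{align}
    dG^\pm &= \lambda\, dF^+ + (1-\lambda)\, dF^-, \label{eqn:d-wall} \\
    \Hess G^\pm &= \pm \delta^{-1} \varphi''(W/\delta)\, dW^2
    + \lambda \Hess F^+ + (1-\lambda) \Hess F^-.  \label{eqn:hess-wall}
  \end{align}
\end{description}

No smoothing is needed along $x=x_0$ before the apex, where
$\min(P,Q)$ and $\max(P,Q)$ together make up the smooth sheets $P$ and
$Q$.  It remains to treat the apex itself.  Use
\begin{equation*}
  \xi = (P-Q)/\delta \quad \text{and} \quad a = (P+Q-2R)/\delta
\end{equation*}
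as coordinates near the apex, and write heights in the form
$\frac{1}{2}(P+Q) + \delta Z$.  The sheets $P$, $Q$, and $R$ become
$Z=\xi/2$, $Z=-\xi/2$, and $Z=-a/2$.  In these coordinates the two
rules above do not depend on $\delta$.

\begin{lem} \label{lem:apex}
  There are a number $A$ and a smooth family of Legendrian curves
  $\Gamma_a \subset J^1(\rr)$, $a \in \rr$, with the following
  properties:
  \begin{enumerate}
  \item Outside the square $|\xi|, |a| \leq A$, their fronts agree
    with the sheets obtained from $P$, $Q$, and $R$ by the rules
    above.
  \item Each $\Gamma_a$ has an embedded Lagrangian projection.
  \item On the Legendrian surface traced out by the family, the
    cotangent coordinate $p_a$ lies in $[-\frac{1}{2},
    \frac{\eta}{4}]$.
  \end{enumerate}
\end{lem}

\begin{proof}
  For $a \geq 5$, the rule for walls defines a smooth curve
  $\Gamma'_a$.  Its front comes in from the left along $Q$, turns at a
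  cusp at $\xi = a+2$, runs back along $R$, turns at a cusp at $\xi =
  -a-2$, and leaves along $P$.  The slope increases from
  $-\frac{1}{2}$ to $\frac{1}{2}$ along the way, and it is constant
  only on the three straight pieces.  Thus the Lagrangian projection
  is embedded.  By (\ref{eqn:d-wall}), this family has $p_a \in
  [-\frac{1}{2},0]$.

  Choose $\kappa$ with $0 \leq \kappa' \leq 1$, with $\kappa(a)=a$ for
  $a \geq 6$, and with $\kappa(a)=5$ for $a \leq 4$.  For $a \geq 3$,
  set $\Gamma_a = \Gamma'_{\kappa(a)}$.

  The curve $\Gamma'_5$ and the $1$-jet of $\psi$ agree for $|\xi| >
  7$, and both have embedded Lagrangian projections.  Join the two
  projections by a compactly supported isotopy of embedded arcs.  Keep
  the signed area under the arc constant by adding a bump far out on
  one of its ends.  The isotopy then lifts to a compactly supported
  Legendrian isotopy.  Run it over $-A \leq a \leq 3$, with $A$ so
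  large that it is supported in $|\xi| < A$ and has $|p_a| < \eta/4$.
  For $a \leq -A$, let $\Gamma_a$ be the $1$-jet of $\psi$.
\end{proof}

Insert this model at each apex.  The square in the lemma shrinks to
the apex as $\delta \to 0$.  The result is a compact immersed
Legendrian surface $\Sigma_\delta$ whose boundary lies over $s=s_0$.

Away from the squares, the sheets of $\Sigma_\delta$ inherit a Maslov
potential from $\Lambda$.  The part of $\Sigma_\delta$ inserted in
each square is a disk, so $\Sigma_\delta$ is oriented and has
vanishing Maslov class.  To compute its Euler characteristic, note
that the two sheets of a ruling disk, joined along the wall, form a
topological disk.  At each switch, two of these disks are slit from
$s=s_0$ to the apex and are then reglued crosswise.  This operation
joins them along an arc in the boundary, so
\begin{equation} \label{eqn:chi}
  \chi(\Sigma_\delta) = \chi(\rho).
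\end{equation}

\subsection{The Double Points}
\label{ssec:double}

\begin{prop} \label{prop:saddle}
  For small $\delta$, every double point of the Lagrangian projection
  of $\Sigma_\delta$ is a non-degenerate saddle point of the
  difference of two sheets of equal Maslov potential.
\end{prop}

\begin{proof}
  Suppose not.  Take a sequence $\delta \to 0$ and a double point of
  each $\Sigma_\delta$ for which the conclusion fails.  After passing
  to a subsequence, the base points converge to a point $(x,s)$, and
  each of the two branches lies on a fixed \textbf{piece} of the
  unsmoothed front over $(x,s)$.  There are five kinds of pieces: an
  unmodified sheet, a fold, a wall, a junction, and an apex.

  The two branches cannot lie on the same piece.  Sheets and folds are
  graphs.  On a wall or a junction, $\partial_s (G^+ - G^-) = 2
  \varphi'\, \partial_s W$ is nonzero off the cusp edge.  On an apex,
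  the claim follows from Lemma~\ref{lem:apex}(2).

  The two pieces are therefore different.  By (G1) and (G2), an apex
  or a junction can be paired only with a sheet, and a fold only with
  a sheet or a wall.  This leaves seven cases.  In each of them,
  either the double point does not exist or it is a saddle of the
  required kind for all large terms of the sequence.

  Pass to a further subsequence so that the covectors and the
  parameters $\lambda$ converge.  If the limit of $\lambda$ is not
  $0$, $\frac{1}{2}$, or $1$, then $\varphi''(W/\delta)$ has a finite
  positive limit.  Likewise, if $dY$ converges to an interior point of
  $[dP,dQ]$, then $\psi''(\xi)$ has a positive limit.  In the cases
  below, $c_1$ and $c_2$ stand for positive constants that arise in
  this way.

  \begin{description}
  \item[Two sheets] Their speeds agree, so their potentials agree.
    The slopes of the underlying strands differ by $O(\eta)$, which
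    contradicts ($*$).

  \item[A sheet and a wall] Let $X$ be the sheet.  Then $dX = \lambda
    \, dF^+ + (1-\lambda)\, dF^-$ in the limit.  Comparing speeds
    shows that $X$ has the potential of $F^+$ or of $F^-$; by
    reflection, assume the former.  Then $1-\lambda = O(\eta)$, so
    ($*$) applies to the strands underlying $X$ and $F^+$.  Their
    speeds differ, so $\lambda<1$ and $F^+$ is the faster of the two.
    In particular, the branch on the wall is $G^+$.  By
    (\ref{eqn:hess-wall}),
    \begin{equation*}
      \Hess (G^+ - X) = \delta^{-1} \varphi''\, dW^2 + B,
      \qquad B = (F^+ - X)_{xx}\, dx^2 + O(\eta).
    \end{equation*}
    By ($*$), the coefficient $(F^+-X)_{xx}$ is negative and bounded
    away from zero.  The kernel of $dW$ is a line of bounded slope
    $ds/dx$, so $B$ is negative on it.  As $\delta^{-1}\varphi'' \to
    \infty$, the Hessian is eventually non-degenerate and indefinite.

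  \item[Two walls] Let $D$ and $E$ be the two disks.  The point $x$ is
    close to a point of the kind described in (G3), so it is not close
    to a chord.  If $D$ and $E$ had different potentials, equality of
    speeds would force both parameters $\lambda$ to be within
    $O(\eta)$ of $0$ or $1$, and ($*$) would be violated.  So the
    potentials agree.  Then $\lambda_E = \lambda_D + O(\eta)$, and
    equality of slopes gives
    \begin{equation*}
      \lambda_D (f_D^+ - f_E^+)' + (1-\lambda_D)(f_D^- - f_E^-)'
      = O(\eta).
    \end{equation*}
    The quantities $(f_D^\pm - f_E^\pm)'$ and $(m_D - m_E)'$ are
    bounded away from zero, so $\lambda_D$ and $\lambda_E$ are bounded
    away from $0$, $\frac{1}{2}$, and $1$.  Thus the branches are
    $G_D^\pm$ and $G_E^\pm$ with the same sign, and
    \begin{equation*}
      \delta \Hess (G_D^\pm - G_E^\pm) \longrightarrow
      \pm \bigl( c_1\, dW_D^2 - c_2\, dW_E^2 \bigr).
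    \end{equation*}
    Since $dW_D = w_D'\,dx - ds + O(\eta)$ and $w_D' \neq w_E'$, the
    limit is non-degenerate and indefinite.
  \end{description}

  In the four remaining cases, $x=x_0$ is the $x$ coordinate of a
  switch, which may be taken to be a peak.  Let $k = \mu(r)$.  Then
  $P$ and $Q$ have speed $k+1-\eta$, the sheet $R$ has speed $k+\eta$,
  and all other sheets over $x_0$ have integer speeds.  By (G1), the
  strands over $x_0$ have distinct slopes.

  \begin{description}
  \item[A sheet and a fold] The speed of the fold is $k+1-\eta$, which
    is not an integer.  There is no double point.

  \item[A sheet and an apex] Near the apex, $\partial_s \xi = 0$ and
    $\delta\, \partial_s a = -2(1-2\eta)$.  The speed of a point of
    the model is therefore $k+1-\eta + 2(1-2\eta)p_a$.  By
    Lemma~\ref{lem:apex}(3), this lies strictly between $k$ and $k+1$.
    Again there is no double point.

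  \item[A wall and a fold] The wall belongs to a third disk, whose
    sheets have integer speeds.  Equality of speeds forces $\mu(F^+) =
    k+1$ and $\lambda = 1-\eta$, so the branch on the wall is $G^+$.
    Its slope is within $O(\eta)$ of that of $F^+$, and hence differs
    from the slopes of $P$ and $Q$.  Thus $dY$ converges to an
    interior point of $[dP,dQ]$.  By (\ref{eqn:hess-fold}) and
    (\ref{eqn:hess-wall}),
    \begin{equation*}
      \delta \Hess (G^+ - Y) \longrightarrow c_1\, dW^2 - c_2\, dx^2.
    \end{equation*}
    This is non-degenerate and indefinite because $\partial_s W \neq
    0$.

  \item[A sheet and a junction] Let $X$ be the sheet and let $N$ be
    the sheet of the wide disk other than $Y$.  The speed of $N$ is
    $k$ if $N$ is the lower sheet and $k+2$ if it is the upper sheet.
    The limiting covector $dX$ lies in the triangle with vertices
    $dP$, $dQ$, and $dN$.  It has integer speed, and it is not $dN$
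    because the slopes of $X$ and $N$ differ.  The only possibility is
    that $N$ is the upper sheet, $\mu(X)=k+1$, and $\lambda =
    \eta/(1+\eta)$.  The branch on the junction is then $G^-$, which
    also has potential $k+1$.  The slope of $Y$ is within $O(\eta)$ of
    that of $X$, so $dY$ converges to an interior point of $[dP,dQ]$.
    Hence
    \begin{equation*}
      \delta \Hess (G^- - X) \longrightarrow - c_1\, dW^2 + c_2\, dx^2,
    \end{equation*}
    which is once more non-degenerate and indefinite.
  \end{description}
  Every case contradicts the choice of the sequence.
\end{proof}

Fix $\delta$ as in Proposition~\ref{prop:saddle} and write $\Sigma =
\Sigma_\delta$.  By (\ref{eqn:sign}), all of its double points are
positive.

\subsection{The Collar}
\label{ssec:collar}

For $s_0 \leq s \leq 4s_0$, the slice $\Lambda_s$ of $\Sigma$ is
obtained from $\Lambda$ by moving the strands slightly and retracting
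each cusp a short distance.  It is therefore Legendrian isotopic to
$\Lambda$.  Retracting a cusp creates no chords.  Indeed, by
(\ref{eqn:d-wall}), the new slopes lie between those of the two
branches of the cusp, and by (G1) no other strand has such a slope
nearby.  The two new branches have different slopes because $w_D' \neq
0$ there.  So, provided $s_0$ was chosen small enough, the chords of
$\Lambda_s$ correspond to those of $\Lambda$, with the same degrees.
If $h_c(s)>0$ is the length of the chord $c$ in $\Lambda_s$, then
$h_c' = v(f_-) - v(f_+)$.  By (\ref{eqn:speed}),
\begin{equation} \label{eqn:length}
  h_c' < 0 \text{ if } |c| \geq 0, \qquad h_c' > 0 \text{ if } |c|<0.
\end{equation}

Choose a smooth non-decreasing function $\tau$ with $\tau(s)=s_0$ for
$s \leq s_0$ and $\tau(s)=s$ for $s \geq 2s_0$.  Let $K$ be larger
than $|(\log h_c \circ \tau)'|$ on $[s_0,4s_0]$ for every $c$.  Choose
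a smooth function $\beta$ that equals $1$ on $(-\infty,0]$, equals $0$
on $[1,\infty)$, and has $\beta'<0$ on $(0,1)$.  For a small
$\theta>0$, let $\sigma>0$ be a solution of
\begin{equation*}
  (\log \sigma)'(s) = -K \beta\bigl( (s-3s_0)/\theta \bigr).
\end{equation*}
Define a Legendrian surface $\Sigma'$ over the whole $xs$ plane by
declaring its front at time $s$ to be the front of $\Sigma$ at time
$\tau(s)$, with all heights multiplied by $\sigma(s)$.

For $s \geq 3s_0 + \theta$, this is $\Sigma$ rescaled by a constant.
For $s \leq s_0$, the function $\sigma$ has the form $Ce^{-Ks}$.  In
the coordinate $r = Ce^{-Ks}$, the surface $\Sigma'$ thus has the form
described in Section~\ref{ssec:fillings}, and it projects to an exact
filling of $\Lambda_{s_0}$.

The double points with $s \leq 4s_0$ are the critical points of the
functions $\sigma \cdot (h_c \circ \tau)$.  By the choice of $K$,
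there are none with $s \leq 3s_0$.  For $s \geq 3s_0$, they are the
solutions of
\begin{equation} \label{eqn:critical}
  K \beta\bigl( (s-3s_0)/\theta \bigr) = h_c'(s)/h_c(s).
\end{equation}
If $|c| \geq 0$, then (\ref{eqn:length}) shows that there is no
solution.  If $|c|<0$, then the right side of (\ref{eqn:critical})
stays in a compact subinterval of $(0,K)$ and has bounded derivative.
While the left side lies in that subinterval, its derivative is at
most a negative constant times $1/\theta$.  For small $\theta$ there
is therefore exactly one solution, and it is a non-degenerate minimum
of $\sigma h_c$.  The difference of the two sheets then has the same
Morse index as the difference of the two strands at $c$.  By
(\ref{eqn:degree}) and (\ref{eqn:sign}), the double point has sign
$(-1)^{|c|}$.

Perturb slightly to separate any coincident double points, and attach
the embedded cobordism given by an isotopy from $\Lambda_{s_0}$ to
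$\Lambda$.  In view of (\ref{eqn:chi}) and
Proposition~\ref{prop:saddle}, this completes the proof of
Theorem~\ref{thm:immersed}.

\begin{ex}
  The usual plat of the right-handed trefoil with $tb=1$ resolves to a
  diagram whose chords have degrees $0$ and $1$.  It has one graded
  ruling with three switches and two graded rulings with one switch.
  By (\ref{eqn:tb}), the first yields an embedded punctured torus, and
  each of the others yields a disk with one positive double point.
\end{ex}

\section{From Augmentation to Embedded Filling}
\label{sec:embedded}

Assume throughout this section that $\Lambda$ has no chords of
negative degree.  Theorem~\ref{thm:immersed} and equation
(\ref{eqn:tb}) show that the filling associated to a graded normal
ruling $\rho$ has exactly
\begin{equation} \label{eqn:excess}
  \tfrac{1}{2} \bigl( tb(\Lambda) + \chi(\rho) \bigr)
\end{equation}
double points.  The task is to find a ruling with enough switches to
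make this number vanish.  Such a ruling will come from a lower bound
on the dimension of the augmentation variety.

\begin{lem} \label{lem:dimension}
  If $\Lambda$ has a graded augmentation $\varepsilon$ to $\zz/2$,
  then the variety $V$ has dimension at least $\ell + tb(\Lambda)$
  over $\overline{\ff}_2$.
\end{lem}

\begin{proof}
  Let $S$ be the commutative polynomial ring over
  $\overline{\ff}_2[t_1^{\pm1}, \ldots, t_\ell^{\pm1}]$ on the chords
  of degree $0$.  It has dimension $\ell + r_0$.  Let $b_1, \ldots,
  b_{r_1}$ be the chords of degree $1$.  Since no chord has negative
  degree, each $\df b_j$ determines an element $e_j$ of $S$, and $V$
  is the common zero set of the $e_j$.

  If $c$ is a chord of degree $2$, then each word in $\df c$ contains
  exactly one letter $b_j$, and its other letters have degree $0$.
  Letting the latter commute, write $\df c = \sum_j u_{cj} b_j$ with
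  $u_{cj} \in S$.  The identity $\df^2 c = 0$ gives
  \begin{equation} \label{eqn:syzygy}
    \sum_j u_{cj}\, e_j = 0.
  \end{equation}
  The value of the matrix $(u_{cj})$ at the point $\varepsilon$ is the
  matrix of $\df^\varepsilon: C_2 \to C_1$.  Let $n$ be its rank.
  Some $n \times n$ minor is then invertible in the local ring of $S$
  at $\varepsilon$, so the relations (\ref{eqn:syzygy}) express $n$ of
  the $e_j$ in terms of the others.  Thus $V$ is cut out by $r_1-n$
  equations near $\varepsilon$, and Krull's height theorem gives
  \begin{equation*}
    \dim V \geq \ell + r_0 - r_1 + n.
  \end{equation*}

  The complex $C_*$ vanishes in negative degrees, so
  Theorem~\ref{thm:duality} implies that $H_k^\varepsilon = 0$ for all
  $k \geq 2$.  Hence $n = r_2 - r_3 + r_4 - \cdots$, and $r_0 - r_1 +
  n = tb(\Lambda)$.
\end{proof}

\begin{prop} \label{prop:embedded}
  If $\Lambda$ has a graded augmentation to $\zz/2$, then it has a
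  graded normal ruling.  Moreover, the filling associated to any
  graded normal ruling with the greatest possible number of switches
  is embedded.
\end{prop}

\begin{proof}
  The first statement follows from Theorem~\ref{thm:count} with $q=2$.
  Let $d$ be the largest value of $-\chi(\rho)$ among the graded
  normal rulings.  Since no chord has negative degree, $\chi_* =
  tb(\Lambda)$.  Theorem~\ref{thm:count} therefore shows that $\#
  V(\ff_q)$ is asymptotic to a positive multiple of
  \begin{equation*}
    q^{\ell + (tb(\Lambda) + d)/2}.
  \end{equation*}
  Let $q$ run through the powers of $2$.  By the Lang-Weil estimate
  \cite{lang-weil}, the exponent is the dimension of $V$ over
  $\overline{\ff}_2$.  Lemma~\ref{lem:dimension} now gives $d \geq
  tb(\Lambda)$.  For a ruling with $-\chi(\rho) = d$, the number of
  double points (\ref{eqn:excess}) is thus at most zero, so there are
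  none.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Conditions (1), (2), and (3) are equivalent by
  Theorem~\ref{thm:known}.  The same theorem shows that (4) implies
  (2).  Clearly (6) implies (5), and (5) implies (1) by \cite{ehk}.

  Now assume (1), and let $\varepsilon$ be an ungraded augmentation.
  Let $\varepsilon_0$ be the ring map that agrees with $\varepsilon$
  on the generators of degree $0$ and vanishes on all other chords.
  If $|c|=1$, then $\df c$ involves only generators of degree $0$, so
  $\varepsilon_0(\df c) = \varepsilon(\df c) = 0$.  If $|c| \neq 1$,
  then $\varepsilon_0(\df c) = 0$ for degree reasons.  Thus
  $\varepsilon_0$ is a graded augmentation, and
  Proposition~\ref{prop:embedded} gives (6).  It also gives a graded
  normal ruling.  Such a ruling is oriented, so (4) holds as well.
\end{proof}

\section{Slice Genus and Representations}
\label{sec:cors}

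\begin{proof}[Proof of Corollary~\ref{cor:genus}]
  The lower bound is the slice-Bennequin inequality \cite{rudolph}.
  For the upper bound, the augmentation gives a graded normal ruling
  \cite{fuchs-ishk, sabloff, henry-rutherford}, and
  Theorem~\ref{thm:immersed} gives an oriented filling $L$ with $d_- =
  N$.  This filling is connected, since each of its components meets
  the boundary.  Replacing each double point by an annulus produces a
  smoothly embedded oriented surface in the $4$-ball with Euler
  characteristic $\chi(L) - 2(d_+ + d_-)$.  By (\ref{eqn:tb}),
  \begin{equation*}
    2g_4(\Lambda) - 1 \leq -\chi(L) + 2(d_+ + d_-) = tb(\Lambda) + 4N.
    \qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reps}]
  Ng and Rutherford proved that $\alg(\Lambda,*)$ has an ungraded
  $n$-dimensional representation if and only if $S(\Lambda,tw_n)$ has
  a normal ruling \cite[Theorem 1.1]{ng-rutherford}.  By
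  Theorem~\ref{thm:main}, it suffices to realize the satellite without
  chords of negative degree.

  Identify a neighborhood of $\Lambda$ with a neighborhood of the zero
  section in $J^1(\rr/2\pi\zz)$, by an identification that preserves
  the Reeb field.  The satellite is represented by the $1$-jets of the
  functions
  \begin{equation*}
    u \longmapsto \gamma \cos(u + 2\pi j/n), \qquad j = 1, \ldots, n,
  \end{equation*}
  for a small $\gamma>0$.  Give each component the Maslov potential of
  $\Lambda$.  Each chord of $\Lambda$ gives rise to $n^2$ nearby
  chords of the same degree.  Every other chord lies at a critical
  point of the difference of two of the functions, with the difference
  taken so that its value there is positive.  The difference is a
  sinusoid with mean zero, so this critical point is a maximum.  By
  (\ref{eqn:degree}), the chord has degree $0$.
\end{proof}

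\end{document}
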